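\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fct}[thm]{Fact}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\forces}{\Vdash}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\eV}{\mathbf{V}}

\begin{document}

\title{A co-analytic Hamel basis in the Miller model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that after any countable support iteration of Miller forcing over the constructible universe, the reals have a co-analytic Hamel basis and a co-analytic transcendence basis. Such bases are therefore consistent with $\mathfrak d=\aleph_2$.
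\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A \emph{pregeometry} on a set $X$ is a closure operator $\cl$ of finite character which satisfies the exchange law: if $x\in\cl(A\cup\{y\})\setminus\cl(A)$, then $y\in\cl(A\cup\{x\})$. A \emph{basis} is a minimal set whose closure is $X$. For $X=\bbR$, linear span over $\bbQ$ gives the \emph{Hamel bases}, and relative algebraic closure gives the \emph{transcendence bases}. If $\cl$ is saturation under an equivalence relation, the bases are its transversals.

Zorn's Lemma provides bases but says nothing about their complexity. No Hamel basis is analytic, while in the constructible universe $\eL$ there is a co-analytic one, by a theorem of Miller \cite{miller}. Wang \cite{wang} has recently constructed co-analytic bases in $\eL$ for a large class of pregeometries, including transcendence bases. Outside $\eL$ such bases are easily lost. A Cohen real is not in the span of any analytic linearly independent set coded in the ground model \cite{miller}. A $\Sigma^1_2$ Hamel basis can exist only if $\omega_1=\omega_1^{\eL}$, and there is none under $\mathrm{MA}(\omega_1)$ \cite{towers}.

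\medskip

Schilhan \cite{schilhan} showed that a $\Delta^1_2$ Hamel basis is nevertheless consistent with the failure of the Continuum Hypothesis. Extending work of Schrittesser \cite{schrittesser} on graphs, he proved that after iterating Sacks or splitting forcing over $\eL$, every analytic hypergraph has a $\mathbf\Delta^1_2$ maximal independent set. These forcings add no unbounded reals, so the dominating number $\mathfrak d$ is $\aleph_1$ in his models (see \cite{blass} for $\mathfrak b$, $\mathfrak d$ and the standard models). He asked whether his theorem also holds for Miller forcing.

For a single Miller real and \emph{binary} relations this had been shown by Schrittesser and T\"ornquist \cite{st}. Linear dependence, however, involves tuples of every length, and the arguments of \cite{schilhan} rest on the mutual genericity of such tuples. This is not available for Miller forcing, since a product of three Miller forcings adds a Cohen real (see \cite{vw} and the concluding remarks of \cite{schilhan}). There is a second obstacle. With Sacks forcing one can assemble a basis from $\aleph_1$ compact sets, but a Hamel basis is never a union of fewer than $\mathfrak d$ compact sets (Proposition~\ref{p.closed}).

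\medskip

We answer Schilhan's question positively for Hamel bases, one of the three guiding examples of \cite{schilhan}, and we obtain the optimal complexity.

\begin{thm}\label{t.hamel}
In every extension of $\eL$ by a countable support iteration of Miller forcing, there are a $\Pi^1_1$ Hamel basis and a $\Pi^1_1$ transcendence basis of $\bbR$ over $\bbQ$. In particular, the existence of such bases is consistent with $\mathfrak d=2^{\aleph_0}=\aleph_2$.
\end{thm}

We know of no earlier model with both a $\Sigma^1_2$ Hamel basis and a real unbounded over $\eL$. We do not treat arbitrary analytic hypergraphs, but the construction uses no algebra. It gives a $\mathbf\Delta^1_2$ basis for every $F_\sigma$ pregeometry on a $\sigma$-compact Polish space $X$ which is coded in $\eL$ (Theorem~\ref{t.main}). Its core is the following statement about such pregeometries, which is the combination of Lemmas~\ref{l.reading} and~\ref{l.basis}.

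\begin{lem}\label{l.intro}
Let $C\subseteq X$ be $\sigma$-compact, and let $p$ be a condition in a countable support iteration of Miller forcing with $p\forces\dot x\in X$. There are $q\leq p$ and a $\sigma$-compact set $D\subseteq X$ such that $q\forces\dot x\in D$ and $D$ has a Borel basis over $C$.
\end{lem}

Thus we keep the \emph{span} $\sigma$-compact and allow the basis to be merely Borel. To this end we read $\dot x$ continuously on a compact space. Besides generic sequences, this space contains degenerate points at which the iteration stalls from some coordinate on. The degenerate points also provide a substitute for mutual genericity: in any dependence, we can keep one sequence and replace all the others by stalled copies of its own initial segments (Lemma~\ref{l.stall}).

The outer form of the argument is that of Fischer and Schrittesser \cite{fs} and of \cite{schrittesser,schilhan}. One lists codes for continuous functions, shrinks the domain of each, and pulls the result back to a condition in an iteration of arbitrary length.

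\medskip

Section~\ref{s.prelim} fixes notation. In Section~\ref{s.miller} we prove the two halves of Lemma~\ref{l.intro}. In Section~\ref{s.main} we show how to turn a suitable $\Sigma^1_2$ basis into a $\Pi^1_1$ basis, and then carry out the construction. Section~\ref{s.limits} contains two results which limit possible improvements, and Section~\ref{s.open} lists some questions.

\section{Notation and preliminaries}\label{s.prelim}

Let $\cl$ be a pregeometry on $X$ and let $C\subseteq X$. A family $\langle y_i\mid i\in I\rangle$ is \emph{independent over $C$} if no $y_i$ lies in $\cl(C\cup\{y_j\mid j\neq i\})$. A dependent family has a finite minimal dependent subfamily. By exchange, \emph{each} member of such a subfamily lies in the closure of $C$ together with the other members. A \emph{basis of $D$ over $C$} is a set $J\subseteq D$ which is independent over $C$ and satisfies $D\subseteq\cl(C\cup J)$.

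We call $\cl$ an \emph{$F_\sigma$ pregeometry} if $X$ is a $\sigma$-compact Polish space and for each $n\geq 0$, the relation $x\in\cl\{y_1,\dots,y_n\}$ is $F_\sigma$. A \emph{code} for $\cl$ is a real which codes $X$, a countable cover of $X$ by compact sets, and these relations as countable unions of closed sets. The axioms of a pregeometry are $\Pi^1_1$ statements about the code, so the code defines a pregeometry in every forcing extension. Coded sets and functions are always reinterpreted in extensions.

The projection of a closed set along a compact space is closed. Hence for $\sigma$-compact $C\subseteq X$, the relation
\begin{equation}\label{e.over}
x\in\cl(C\cup\{y_1,\dots,y_n\})
\end{equation}
is again $F_\sigma$.

\medskip

A \emph{Miller tree} is a nonempty tree $T\subseteq{}^{<\omega}\omega$ in which every node extends to a splitting node, and every splitting node has infinitely many immediate successors. Its \emph{stem} is its shortest splitting node, and $[T]$ is its set of branches. Miller forcing \cite{rational} consists of these trees, ordered by inclusion.

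\begin{fct}[Kechris {\cite{kechris}}]\label{f.kechris}
An analytic subset of ${}^\omega\omega$ which is not covered by countably many compact sets contains $[T]$ for some Miller tree $T$.
\end{fct}

Throughout, $\bbP=\bbP_\lambda$ is the countable support iteration of Miller forcing of some length $\lambda\geq1$. It is proper. We write $G_\nu$ for the generic filter on $\bbP_\nu$ and $m_\xi$ for the $\xi$th Miller real. Each $p(\xi)$ is forced by the trivial condition to be a Miller tree. If we specify such a name only below some condition, it names the full tree elsewhere. Inside an extension, $p(\xi)$ also denotes the evaluation of this name.

If $q\in\bbP_\nu$ forces $m_\xi\in[p(\xi)]$ for all $\xi<\nu$, then $q\res\xi\forces q(\xi)\subseteq p(\xi)$ for all $\xi<\nu$, that is, $q\leq p$. Consequently, for $p\in\bbP_\nu$,
\begin{equation}\label{e.generic}
p\in G_\nu\iff(\forall\xi<\nu)\;m_\xi\in[p(\xi)].
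\end{equation}
For finite $E\subseteq\lambda$, we write $q\leq_E p$ if $q\leq p$ and for each $\nu\in E$, $q\res\nu$ forces that $q(\nu)$ and $p(\nu)$ have the same stem. This relation is transitive.

For infinite sequences, $x=^*y$ means that $x(i)=y(i)$ for all but finitely many $i$. The descriptive set theory we use can be found in \cite{moschovakis}.

\section{Iterated Miller forcing and closed relations}\label{s.miller}

We first describe the compact spaces on which names will be read. Their points are sequences of ordinals. An entry $\beta$ should be thought of as the instruction that the coordinates below $\beta$ extend their stems while all other coordinates wait.

\begin{defi}\label{d.frame}
A \emph{frame} is a sequence $\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ of finite sets such that for some countable ordinal $\alpha\geq1$ we have $\bigcup_k\Lambda_k=\alpha+1$ and $0,\alpha\in\Lambda_0$. Fix a frame.
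\begin{enumerate}[(a)]
\item $\cW$ is the compact space $\prod_{k\in\omega}\Lambda_k$, each factor being discrete.
\item For a finite or infinite sequence $s$ in $\alpha+1$ and $\gamma\leq\alpha$, we let $s\wedge\gamma$ be the sequence $i\mapsto\min(s(i),\gamma)$.
\item For such sequences $s\neq t$ of equal length, let
\[
\Delta(s,t)=\min\{\min(s(i),t(i))\mid s(i)\neq t(i)\},
\]
and let $\Delta(s,s)=\alpha$. Thus $s\wedge\gamma=t\wedge\gamma$ if and only if $\gamma\leq\Delta(s,t)$.
\item $\cA$ is the closed set of all $b\in\cW$ such that for every $k$,
\[
b(k)\in\Lambda_n,\quad\text{where }n=|\{i<k\mid b(i)\geq b(k)\}|.
\]
We put $S_k=\{b\res(k+1)\mid b\in\cA\}$.
\item A \emph{block map} is given by integers $0=\ell_0<\ell_1<\cdots$ and, for each $k$ and $s\in S_k$, a word $w_s\in\prod_{\ell_k\leq i<\ell_{k+1}}\Lambda_i$, such that for all $s,t\in S_k$ and $\gamma\leq\alpha$:
\begin{itemize}
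\item[(B1)] the largest entry of $w_s$ is $s(k)$;
\item[(B2)] if $s\wedge\gamma=t\wedge\gamma$, then $w_s\wedge\gamma=w_t\wedge\gamma$.
\end{itemize}
The map itself is the continuous function $\Psi\colon\cA\to\cW$ defined by $\Psi(b)=w_{b\res1}\conc w_{b\res2}\conc\cdots$.
\end{enumerate}
\end{defi}

It is immediate from (c) that
\begin{equation}\label{e.ultra}
t\wedge\gamma=t'\wedge\gamma\implies\min(\Delta(s,t),\gamma)=\min(\Delta(s,t'),\gamma).
\end{equation}
The restriction in (d) takes care of limit ordinals. Here is one of its effects.

\begin{lem}\label{l.height}
For each $b\in\cA$ there is $\beta\leq\alpha$ such that $b(k)\leq\beta$ for all but finitely many $k$, and $b(k)=\beta$ for infinitely many $k$.
\end{lem}
\begin{proof}
Let $\beta$ be least with the first property, and suppose $b(k)<\beta$ for all $k\geq k_0$. By minimality, $\{b(k)\mid k\geq k_0\}$ has no largest element. So there are infinitely many $k\geq k_0$ such that $b(k)>b(i)$ for all $i\in[k_0,k)$. The values $b(k)$ at these $k$ are distinct, and they all belong to the finite set $\Lambda_{k_0}$ because $b\in\cA$. This is impossible.
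\end{proof}

We need a pure decision property, of the kind that goes back to Laver \cite{laver}. We include the proof.

\begin{lem}\label{l.pure}
Let $E\subseteq\lambda$ be finite, and suppose $p\in\bbP$ forces that $\dot a$ belongs to a given finite set. Then some $q\leq_E p$ decides $\dot a$.
\end{lem}
\begin{proof}
We use induction on $|E|$, the case $E=\emptyset$ being trivial. Let $\nu=\min E$ and $E'=E\setminus\{\nu\}$. Work in $\eV[G_\nu]$, where $p\res\nu\in G_\nu$, and let $t$ be the stem of $p(\nu)$.

For each $j$ with $t\conc j\in p(\nu)$ there is $q_j\leq_{E'}p$ in $\bbP$ such that $q_j$ decides $\dot a$, $q_j\res\nu\in G_\nu$, and the stem of $q_j(\nu)$ extends $t\conc j$. This follows by genericity: given any $r\leq p\res\nu$ forcing $t\conc j\in p(\nu)$, replace $p\res\nu$ by $r$, restrict $p(\nu)$ to the nodes comparable with $t\conc j$, and apply the induction hypothesis. Choose such conditions $q_j$, and an infinite set $I$ such that all $q_j$ with $j\in I$ give $\dot a$ the same value.

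In $\eV$, fix names for these objects. By properness there are $r\leq p\res\nu$ and a countable set $Q\subseteq\bbP$ such that $r$ forces all $q_j$ into $Q$. We may assume that $r$ decides the common value. Let $q\res\nu=r$, and let $q(\nu)$ name $\bigcup_{j\in I}q_j(\nu)$, a Miller tree with stem $t$. For $\xi>\nu$, let $q(\xi)$ name $q_j(\xi)$, where $j$ is determined by $t\conc j\subseteq m_\nu$. Since $Q$ is countable, $q$ has countable support.

By \eqref{e.generic}, for $\nu<\xi\leq\lambda$ the condition $q\res\xi$ forces that $q_j\res\xi\in G_\xi$ for this $j$. Hence $q\leq_E p$, and $q$ decides $\dot a$.
\end{proof}

The next lemma is the first half of Lemma~\ref{l.intro}. Note that $F$ is found before $\Psi$ is given.

\begin{lem}\label{l.reading}
Let $K$ be a compact metric space and suppose $p\in\bbP$ forces $\dot x\in K$. There are a frame and a continuous function $F\colon\cW\to K$ such that for every block map $\Psi$, some $q\leq p$ forces $\dot x\in F[\Psi[\cA]]$.
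\end{lem}
\begin{proof}
Let $M$ be a countable elementary submodel of a large $H(\theta)$ which contains $\bbP$, $p$, $\dot x$ and $K$. Let $\langle\nu_\gamma\mid\gamma<\alpha\rangle$ be the increasing enumeration of $M\cap\lambda$, put $\nu_\alpha=\lambda$, and fix any frame for $\alpha$. Every condition in $M$ has its support contained in $\{\nu_\gamma\mid\gamma<\alpha\}$.

For each finite initial segment $\sigma$ of an element of $\cW$ we choose a condition $p_\sigma$ and a closed set $K_\sigma\subseteq K$, both in $M$. We start with $p_\emptyset=p$ and $K_\emptyset=K$, and we require the following.
\begin{enumerate}[(I)]
\item If $\sigma\subseteq\tau$, then $p_\tau\leq p_\sigma$ and $K_\tau\subseteq K_\sigma$.
\item $p_\sigma\forces\dot x\in K_\sigma$, and if $\sigma$ has length $n>0$, then $K_\sigma$ has diameter at most $1/n$.
\item If $\sigma\wedge\gamma=\tau\wedge\gamma$, then $p_\sigma\res\nu_\gamma=p_\tau\res\nu_\gamma$.
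\item Let $\sigma$ have length $n$, let $\beta,\gamma\in\Lambda_n$ with $\gamma<\alpha$, and let $\tau=\sigma\conc\beta$. Then $p_\tau\res\nu_\gamma$ forces the following about the stems $t$ of $p_\sigma(\nu_\gamma)$ and $t'$ of $p_\tau(\nu_\gamma)$: if $\beta\leq\gamma$ then $t'=t$, and if $\beta>\gamma$ then $t'\supseteq t\conc j$ for some $j\geq n$.
\end{enumerate}

Suppose this has been done for length $n$, and let $E=\{\nu_\gamma\mid\gamma\in\Lambda_n\cap\alpha\}$. For $\tau=\sigma\conc\beta$ of length $n+1$, obtain a provisional $p_\tau$ from $p_\sigma$ as follows. At each $\nu_\gamma\in E$ with $\gamma<\beta$, pass to the canonical name for the restriction of $p_\sigma(\nu_\gamma)$ to the nodes comparable with $t\conc j$, where $t$ is the stem and $j\geq n$ is least with $t\conc j$ in the tree. Leave the other coordinates alone. The provisional conditions satisfy (III) and (IV).

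Now go through the finitely many $\tau$ of length $n+1$, one at a time. By Lemma~\ref{l.pure} and compactness, there are $r\leq_E p_\tau$ and a closed set $K_\tau\subseteq K_{\tau\res n}$ of diameter at most $1/(n+1)$, both in $M$, with $r\forces\dot x\in K_\tau$. For every $\tau'$ of length $n+1$, including $\tau$ itself, replace the part of $p_{\tau'}$ below $\nu_{\Delta(\tau,\tau')}$ by the corresponding part of $r$. By (III) the result is a $\leq_E$-extension of $p_{\tau'}$, so (IV) is preserved. By \eqref{e.ultra}, so is (III). When all $\tau$ have been treated, (I)--(IV) hold for length $n+1$.

Let $F(x)$ be the unique point of $\bigcap_nK_{x\res n}$. By (I) and (II), $F$ is well defined and continuous.

\medskip

Fix a block map $\Psi$. For $\gamma\leq\alpha$, let $\cA_\gamma$ be the set of $b\in\cA$ which have all their values in $\gamma\cup\{\alpha\}$ and take the value $\alpha$ infinitely often. Let $e(\gamma)$ be the least $n$ with $\gamma\in\Lambda_n$.

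The condition $q$ will be trivial outside $M\cap\lambda$. By recursion on $\gamma\leq\alpha$, we define $q\res\nu_\gamma$ and a $\bbP_{\nu_\gamma}$-name for a point $b_\gamma$ such that $q\res\nu_\gamma$ forces
\begin{equation}\label{e.induction}
\begin{gathered}
b_\gamma\in\cA_\gamma,\qquad b_\gamma\wedge\delta=b_\delta\wedge\delta\ \text{ for all }\delta<\gamma,\\
p_{\Psi(b_\gamma)\res n}\res\nu_\gamma\in G_{\nu_\gamma}\ \text{ for all }n.
\end{gathered}
\end{equation}
We have $\nu_0=0$, and we let $b_0$ be constant with value $\alpha$.

\emph{Successor step.} Let $\gamma<\alpha$ and work in $\eV[G_{\nu_\gamma}]$, where $q\res\nu_\gamma\in G_{\nu_\gamma}$. Write $b=b_\gamma$ and $H_\gamma=\{k\mid b(k)=\alpha\}$, and let
\[
Z=\{c\in\cA_{\gamma+1}\mid c\wedge\gamma=b\wedge\gamma\}.
\]
The members of $Z$ are obtained from $b$ by changing some values $\alpha$ to $\gamma$, in such a way that infinitely many places in $H_\gamma$ are left unchanged, among them the first $e(\gamma)$. So $Z$ is a nonempty $G_\delta$ subset of $\cW$.

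For $c\in Z$, (B2), (III) and \eqref{e.induction} give $p_{\Psi(c)\res n}\res\nu_\gamma\in G_{\nu_\gamma}$ for all $n$. Hence the trees
\[
T^c_n=p_{\Psi(c)\res n}(\nu_\gamma)
\]
decrease with $n$, and for $n\geq e(\gamma)$ their stems behave as in (IV). By (B1), $\Psi(c)$ takes the value $\alpha$ infinitely often. So the union of these stems is a point $r(c)\in\bigcap_n[T^c_n]$. The map $r\colon Z\to{}^\omega\omega$ is continuous.

We show that $r$ maps no nonempty open $O\subseteq Z$ into a compact set. Take $c\in O$. Choose $k_0$ so large that $|H_\gamma\cap k_0|\geq e(\gamma)$ and every member of $Z$ extending $c\res k_0$ is in $O$. For $k>k_0$, let $c_k$ agree with $c$ below $k_0$, with $b\wedge\gamma$ on $[k_0,k)$, and with $b$ from $k$ on. Then $c_k\in O$. The sequence $\Psi(c_k)$ agrees with $\Psi(c)$ below $\ell_{k_0}$, and by (B1) its entries on $[\ell_{k_0},\ell_k)$ are at most $\gamma$. Let $t$ be the stem of $T^c_{\ell_{k_0}}$. By (IV), $r(c_k)$ extends $t\conc j$ for some $j\geq\ell_k$. As $k$ was arbitrary, $r[O]$ is unbounded at a fixed coordinate.

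Thus the preimage under $r$ of a compact set is closed and nowhere dense in $Z$. By the Baire category theorem and Fact~\ref{f.kechris}, there is a Miller tree $T$ with $[T]\subseteq r[Z]$. Let $q(\nu_\gamma)$ name such a tree.

By Shoenfield absoluteness the inclusion $[T]\subseteq r[Z]$ persists in further extensions. So $q\res\nu_{\gamma+1}$ forces that $m_{\nu_\gamma}=r(c)$ for some $c\in Z$, and we let $b_{\gamma+1}$ name such a $c$. Then $m_{\nu_\gamma}\in[T^c_n]$ for all $n$. The conditions $p_\sigma$ are trivial strictly between $\nu_\gamma$ and $\nu_{\gamma+1}$, so \eqref{e.generic} yields \eqref{e.induction} for $\gamma+1$.

\emph{Limit step.} As $\delta$ increases to $\gamma$, each value $b_\delta(k)$ changes at most once. Let $b_\gamma$ be the pointwise limit. It belongs to the closed set $\cA$, its values lie in $\gamma\cup\{\alpha\}$, and $b_\gamma\wedge\delta=b_\delta\wedge\delta$ for $\delta<\gamma$.

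Given $n$, choose $\delta_0<\gamma$ with $\Lambda_n\cap[\delta_0,\gamma)=\emptyset$. Then $e(\delta)>n$ for $\delta_0\leq\delta<\gamma$. By induction on $\delta$, the first $n$ elements of $H_{\delta_0}$ belong to $H_\delta$ for all these $\delta$. So $b_\gamma$ takes the value $\alpha$ at least $n$ times, and therefore $b_\gamma\in\cA_\gamma$. Finally, by (B2) and (III),
\[
p_{\Psi(b_\gamma)\res n}\res\nu_\delta=p_{\Psi(b_\delta)\res n}\res\nu_\delta\in G_{\nu_\delta}
\]
for all $n$ and all $\delta<\gamma$. The last clause of \eqref{e.induction} now follows from \eqref{e.generic}.

\medskip

In the end, $q$ forces that $p_{\Psi(b_\alpha)\res n}\in G_\lambda$ for every $n$. Taking $n=0$ gives $q\leq p$, and by (II), $q\forces\dot x=F(\Psi(b_\alpha))$.
\end{proof}

The rest of this section involves no forcing. Fix a frame. For $\beta\leq\alpha$ let
\[
\cN_\beta=\{b\wedge\beta\mid b\in\cA\text{ and }b(k)\geq\beta\text{ for infinitely many }k\}.
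\]
This is a $G_\delta$ subset of the compact set $\{b\wedge\beta\mid b\in\cA\}$. The sets $\cN_\beta$ are pairwise disjoint. Let $\cN$ be their union, and write $\hgt(z)=\beta$ for $z\in\cN_\beta$. If $\gamma<\hgt(z)$, then $z\wedge\gamma\in\cN_\gamma$.

Given a block map $\Psi$ and $z=b\wedge\beta\in\cN_\beta$, put
\[
\hat z=\Psi(b)\wedge\beta,\qquad \cW(z)=\{x\in\cW\mid x=^*\hat z\}.
\]
By (B2), $\hat z$ does not depend on the choice of $b$, and $z\mapsto\hat z$ is continuous on $\cN_\beta$. The set $\cW(z)$ is countable and nonempty.

The following lemma takes the place of mutual genericity.

\begin{lem}\label{l.stall}
Let $\mathcal R$ be a countable family of closed relations of finite arity on $\cW$. There is a block map $\Psi$ with the following property. Suppose that $z,z_1,\dots,z_r\in\cN$, where $z_j\neq z$ and $\hgt(z_j)\leq\hgt(z)$ for all $j$. Suppose that $x_1,\dots,x_m\in\cW(z)$, that $y_j\in\cW(z_j)$ for all $j$, and that
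\[
(x_1,\dots,x_m,y_1,\dots,y_r)\in R
\]
for some $R\in\mathcal R$. Then there are $\gamma_j<\hgt(z)$ and $y'_j\in\cW(z\wedge\gamma_j)$ such that
\[
(x_1,\dots,x_m,y'_1,\dots,y'_r)\in R.
\]
\end{lem}
\begin{proof}
Let $\mathcal R=\{R_0,R_1,\dots\}$. Suppose $\ell_k\geq k$ has been defined. We build the words $w_t$ for all $t\in S_k$ simultaneously, keeping their lengths equal. The first entry of $w_t$ is $t(k)$. Then we append one segment for each $s\in S_k$ in turn, which we call the \emph{segment of $s$}.

Suppose the segment of $s$ is to begin at position $\ell$. Let
\[
U=\prod_{i\geq\ell}\{\eta\in\Lambda_i\mid\eta\leq s(k)\}.
\]
A \emph{test} consists of a relation $R\in\{R_0,\dots,R_k\}$, say of arity $n$, sequences $\sigma_1,\dots,\sigma_n\in\prod_{i<\ell}\Lambda_i$, and ordinals $\delta_1,\dots,\delta_n\in\Lambda_k$. A finite initial segment $w$ of an element of $U$ \emph{settles} this test if one of the following holds:
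\begin{enumerate}[(i)]
\item no tuple in $R$ extends $\langle\sigma_i\conc(w\wedge\delta_i)\mid 1\leq i\leq n\rangle$ coordinatewise;
\item $\langle\sigma_i\conc(u\wedge\delta_i)\mid 1\leq i\leq n\rangle\in R$ for every $u\in U$ extending $w$.
\end{enumerate}
If (ii) fails, then some extension of $w$ satisfies (i), because $R$ is closed. Both alternatives pass to extensions of $w$. There are only finitely many tests, so we can fix one $w$ which settles them all. For every $t\in S_k$, append $w\wedge\Delta(s,t)$ to the word for $t$. When all $s\in S_k$ have been treated, the position we have reached is $\ell_{k+1}$.

Since $\Delta(s,t)\in\Lambda_k$, the entry placed at any position $i$ lies in $\Lambda_i$. The entries of $w\wedge\Delta(s,t)$ are at most
\[
\min(s(k),\Delta(s,t))=\min(t(k),\Delta(s,t))\leq t(k),
\]
so (B1) holds. Condition (B2) follows from \eqref{e.ultra}. Thus we have defined a block map $\Psi$.

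\medskip

Let $z$, $z_j$, $x_i$, $y_j$ and $R$ be as in the statement. Write $z=b\wedge\beta$ and $z_j=b_j\wedge\beta_j$, where $b,b_j\in\cA$, $\beta=\hgt(z)$ and $\beta_j=\hgt(z_j)$. Put
\[
\gamma_j=\min(\Delta(b,b_j),\beta_j).
\]
Then $\gamma_j<\beta$. Otherwise $\beta_j=\beta\leq\Delta(b,b_j)$, which would give $z_j=z$.

There are infinitely many $k$ with $b(k)\geq\beta$. Choose one so large that
\begin{itemize}
\item $R\in\{R_0,\dots,R_k\}$ and $\beta,\gamma_1,\dots,\gamma_r\in\Lambda_k$;
\item $\Delta(b\res(k+1),b_j\res(k+1))=\Delta(b,b_j)$ for all $j$;
\item from position $\ell_k$ on, each $x_i$ agrees with $\hat z$ and each $y_j$ agrees with $\hat z_j$.
\end{itemize}
Let $s=b\res(k+1)$, and let $\ell$, $U$ and $w$ be as in the construction of the segment of $s$. On this segment, each $x_i$ equals $w\wedge\beta$ and each $y_j$ equals $w\wedge\gamma_j$.

Consider the test given by $R$, the sequences $x_i\res\ell$ with the ordinal $\beta$, and the sequences $y_j\res\ell$ with the ordinals $\gamma_j$. Our tuple in $R$ shows that (i) fails for this test. So (ii) holds.

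Let $u$ agree with $w$ on the segment of $s$ and with $\hat z$ at all later positions. As $\beta\in\Lambda_k$ and $\beta\leq s(k)$, we have $u\in U$. Moreover $(x_i\res\ell)\conc(u\wedge\beta)=x_i$. Put $y'_j=(y_j\res\ell)\conc(u\wedge\gamma_j)$. Then $y'_j=^*\hat z\wedge\gamma_j$, so $y'_j\in\cW(z\wedge\gamma_j)$. By (ii), $(x_1,\dots,x_m,y'_1,\dots,y'_r)\in R$.
\end{proof}

We can now prove the second half of Lemma~\ref{l.intro}.

\begin{lem}\label{l.basis}
Let $\cl$ be an $F_\sigma$ pregeometry on $X$ and let $C\subseteq X$ be $\sigma$-compact. Given a frame and a continuous function $F\colon\cW\to X$, there are a block map $\Psi$, a $\sigma$-compact set $D\supseteq F[\Psi[\cA]]$, and a Borel basis $J$ of $D$ over $C$.
\end{lem}
\begin{proof}
Since \eqref{e.over} is $F_\sigma$, for each $n$ the relation
\[
F(x_0)\in\cl(C\cup\{F(x_1),\dots,F(x_n)\})
\]
on $\cW$ is a countable union of closed relations. Apply Lemma~\ref{l.stall} to the family of all these closed relations to obtain $\Psi$. Let
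\[
D=\{F(x)\mid x\in\cW\text{ and }x=^*\Psi(b)\wedge\gamma\text{ for some }b\in\cA,\ \gamma\leq\alpha\}.
\]
This set contains $F[\Psi[\cA]]$. It is $\sigma$-compact, because $\cA$ is compact and $\alpha$ is countable. For $z\in\cN$ let
\[
Y(z)=F[\cW(z)],\qquad Y^-(z)=\bigcup_{\gamma<\hgt(z)}Y(z\wedge\gamma).
\]
Then $D=\bigcup_{z\in\cN}Y(z)$. Indeed, given $b$ and $\gamma$, take $\beta$ as in Lemma~\ref{l.height}. Then $z=b\wedge\min(\beta,\gamma)$ is in $\cN$, and $\Psi(b)\wedge\gamma=^*\hat z$ by (B1).

By listing the finite modifications of $\hat z$ which lie in $\cW$, we obtain Borel functions $f_n\colon\cN\to X$ with $Y(z)=\{f_n(z)\mid n\in\omega\}$. Call the pair $(z,n)$ \emph{selected} if
\[
f_n(z)\notin\cl\big(C\cup Y^-(z)\cup\{f_i(z)\mid i<n\}\big).
\]
The set of selected pairs is Borel, by finite character and since \eqref{e.over} is $F_\sigma$. Let $J$ be the set of all $f_n(z)$ with $(z,n)$ selected. Induction on $\hgt(z)$, and within that on $n$, shows that $f_n(z)\in\cl(C\cup J)$ for all $z$ and $n$. So $D\subseteq\cl(C\cup J)$.

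We claim that the family $\langle f_n(z)\mid(z,n)\text{ selected}\rangle$ is independent over $C$. Otherwise take a minimal dependent subfamily. Among its indices choose $(z,n)$ with $\hgt(z)$ maximal, and with $n$ maximal for this $z$. Then
\[
f_n(z)\in\cl\big(C\cup\{f_i(z)\mid i<n\}\cup\{F(y_1),\dots,F(y_r)\}\big),
\]
where $y_j\in\cW(z_j)$ for some $z_j\neq z$ with $\hgt(z_j)\leq\hgt(z)$. This is witnessed by one of our closed relations. By the choice of $\Psi$, it remains true when the points $F(y_j)$ are replaced by suitable members of $Y^-(z)$. But then $(z,n)$ is not selected, a contradiction.

In particular, $(z,n)\mapsto f_n(z)$ is injective on the selected pairs. So $J$ is Borel by the Luzin--Souslin theorem.
\end{proof}

\section{Constructing the co-analytic bases}\label{s.main}

We first reduce Theorem~\ref{t.hamel} to the construction of $\Sigma^1_2$ bases. The proof combines coding into digits, as in \cite{miller}, with the use of uniformization introduced by T\"ornquist \cite{tornquist} for mad families. The set $P$ is built by Mycielski's method \cite{mycielski}.

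\begin{thm}\label{t.coding}
There is a recursively coded compact set $P\subseteq\bbR$, algebraically independent over $\bbQ$, with the following property. If some $\Sigma^1_2$ Hamel basis contains $P$, then there is a $\Pi^1_1$ Hamel basis. The same holds for transcendence bases.
\end{thm}
\begin{proof}
We define finite families $\mathcal I_n$ of disjoint nondegenerate closed rational intervals, starting with $\mathcal I_0=\{[0,1]\}$. Given $\mathcal I_n$, choose a positive integer $N_n$ such that all its members have length at least $1/N_n$. For each $[a,b]\in\mathcal I_n$ and each $j<4$, put into $\mathcal I_{n+1}$ one interval contained in
\[
\Big(a+\frac{j}{4N_n},\ a+\frac{j+1}{4N_n}\Big).
\]
Choose these so that none of the first $n$ nonzero integer polynomials, in a fixed recursive enumeration, vanishes at a tuple of points taken from distinct members of $\mathcal I_{n+1}$. To do so, first pick rational points with this property and then take small intervals around them. The construction is recursive, and $P=\bigcap_n\bigcup\mathcal I_n$ is compact and algebraically independent.

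Define $\rho\colon\bbR\to{}^\omega2$ by letting $\rho(y)(n)=0$ exactly when the fractional part of $N_ny$ is less than $1/2$. If a circle is cut into four equal open arcs, every half-open semicircle contains one of them. So given $v\in\bbR$ and $i<2$, each member of $\mathcal I_n$ contains some $I\in\mathcal I_{n+1}$ with $\rho(v+y)(n)=i$ for all $y\in I$. Choosing the leftmost such interval at every level, we obtain a $\Delta^1_1$ function $\pi\colon\bbR\times{}^\omega2\to P$ such that
\[
\rho(v+\pi(v,r))=r\quad\text{for all $v$ and $r$.}
\]

Let $B\supseteq P$ be a $\Sigma^1_2$ basis for either of the two pregeometries. By $\Pi^1_1$ uniformization, $B\setminus P$ is the domain of a function with a $\Pi^1_1$ graph $U\subseteq\bbR\times{}^\omega2$. Fix a $\Delta^1_1$ bijection $h\colon\bbR\times{}^\omega2\to{}^\omega2$ and let
\[
B'=P\cup\{v+\pi(v,h(v,w))\mid(v,w)\in U\}.
\]
Each $v\in B\setminus P$ has been replaced by a single point $v'$ with $\cl(P\cup\{v\})=\cl(P\cup\{v'\})$. So $B'$ is a basis. A real $y$ belongs to $B'$ if and only if either $y\in P$, or the pair $(v,w)=h^{-1}(\rho(y))$ lies in $U$ and satisfies $y=v+\pi(v,\rho(y))$. This condition is $\Pi^1_1$.
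\end{proof}

We come to the main construction.

\begin{thm}\label{t.main}
Assume the Continuum Hypothesis. Let $\cl$ be an $F_\sigma$ pregeometry on $X$, let $P\subseteq X$ be compact and independent (possibly empty), and let the real $a$ code both. There are Borel sets $J_\xi$, for $\xi<\omega_1$, such that
\[
B=P\cup\bigcup_{\xi<\omega_1}J_\xi
\]
is a basis in every extension by a countable support iteration of Miller forcing. If $\eV=\eL$, they can be chosen so that $B$ is $\Delta^1_2(a)$ in all these extensions.
\end{thm}
\begin{proof}
A \emph{task} is a real which codes a frame together with a continuous function from its space $\cW$ to $X$. Enumerate the tasks in order type $\omega_1$. Let $F_\xi$ be the function of the $\xi$th task, and let $\cA^\xi$ be the set $\cA$ of its frame.

At stage $\xi<\omega_1$, apply Lemma~\ref{l.basis} to $F_\xi$ and the $\sigma$-compact set
\[
C_\xi=P\cup\bigcup_{\eta<\xi}D_\eta.
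\]
We obtain a block map $\Psi_\xi$, a $\sigma$-compact set $D_\xi\supseteq F_\xi[\Psi_\xi[\cA^\xi]]$, and a Borel basis $J_\xi$ of $D_\xi$ over $C_\xi$. These properties, and the independence of $P$, are at most $\Pi^1_2$ in the codes. So they hold in every forcing extension.

Consider an extension by $\bbP$. Each $J_\xi$ is independent over $P\cup\bigcup_{\eta<\xi}J_\eta$, so $B$ is independent. By induction on $\xi$, we have $D_\xi\subseteq\cl(B)$ for all $\xi$. It remains to see that the sets $D_\xi$ cover $X$.

Suppose $p\forces\dot x\in X$. Strengthening $p$, we may assume that it forces $\dot x$ into one of the countably many ground model compact sets which cover $X$. Lemma~\ref{l.reading} gives a frame and a function $F$ in the ground model. They are coded by the $\xi$th task for some $\xi$. Applying the conclusion of that lemma to $\Psi_\xi$, we find $q\leq p$ with
\[
q\forces\dot x\in F_\xi[\Psi_\xi[\cA^\xi]]\subseteq D_\xi.
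\]
Hence $B$ is forced to be a basis.

\medskip

Now assume $\eV=\eL$. Enumerate the tasks in the order $<_{\eL}$, and form the code for $C_\xi$ using the $<_{\eL}$-least enumeration of $\xi$.

\begin{clm}
With these choices, the construction can be carried out so that $B$ is $\Delta^1_2(a)$ in every extension by $\bbP$.
\end{clm}

Being a task is a $\Pi^1_1(a)$ property. The proof of Lemma~\ref{l.stall} only requires choices of finite words, and we always take the first suitable word in an enumeration derived from the task. Whether a word settles a test is a Boolean combination of $\Pi^1_1$ statements about the codes. The proof of Lemma~\ref{l.basis} then gives explicitly a $\sigma$-compact code for $D_\xi$ and an analytic code $c_\xi$ for $J_\xi$.

By Mostowski absoluteness, every transitive model of $\mathrm{ZF}^-+\eV=\eL$ which contains $a$ therefore computes an initial segment of $\langle c_\xi\mid\xi<\omega_1\rangle$ correctly. By condensation, each $c_\xi$ is computed by some countable model of this kind.

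So in the extension, $x\in B$ if and only if either $x\in P$, or there is a real coding a well-founded model of $\mathrm{ZF}^-+\eV=\eL$ which contains $a$, such that $x$ belongs to one of the analytic sets whose codes this model computes. This condition is $\Sigma^1_2(a)$. Since $B$ is a basis, $x\notin B$ if and only if $x$ is in the closure of a finite subset of $B\setminus\{x\}$. That is $\Sigma^1_2(a)$ as well, which proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hamel}]
Linear span over $\bbQ$ is an $F_\sigma$ pregeometry on $\bbR$ with a recursive code. So is relative algebraic closure, since $x$ is algebraic over $\bbQ(\bar y)$ if and only if $g(x,\bar y)=0$ for some integer polynomial $g$ such that $g(\cdot,\bar y)$ is not identically zero.

In $\eL$, apply Theorem~\ref{t.main} with the set $P$ of Theorem~\ref{t.coding}. Then apply Theorem~\ref{t.coding} in the extension. For $\lambda=\omega_2$ the extension satisfies $\mathfrak d=2^{\aleph_0}=\aleph_2$ (see \cite{blass}).
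\end{proof}

In the same models, Theorem~\ref{t.main} gives a $\Delta^1_2$ Vitali set, and more generally a $\mathbf\Delta^1_2$ transversal for every $F_\sigma$ equivalence relation on a $\sigma$-compact Polish space which is coded in $\eL$. Applied to the unit ball of $\ell^2$ with the weak topology, it gives a $\mathbf\Delta^1_2$ basis of $\ell^2$ as a vector space over $\bbR$.

\section{Compact pieces and dominating reals}\label{s.limits}

The Borel sets in Theorem~\ref{t.main} cannot in general be taken to be $\sigma$-compact. This follows from the next proposition, which is an analogue for Hamel bases of Schilhan's inequality $\mathfrak d\leq\mathfrak i_{cl}$ \cite{schilhan}.

\begin{prop}\label{p.closed}
If a Hamel basis is the union of $\kappa$ compact sets, then $\kappa\geq\mathfrak d$.
\end{prop}
\begin{proof}
We may assume that $\kappa$ is infinite. Choose distinct elements $v_n$ of the basis and nonzero rationals $a_n$ with $\sum_n|a_nv_n|<\infty$. Then $f(x)=\sum_{n\in x}a_nv_n$ defines a continuous function on $\mathcal P(\omega)$.

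The real line is covered by $\kappa$ compact sets of the form $K=r_1K_1+\dots+r_mK_m$, where the $r_i$ are rational and the $K_i$ are compact subsets of the basis. By linear independence, $f^{-1}[K]$ contains no finite set with more than $m$ elements. So for each $s\subseteq\omega$ of size $m+1$, the members of $f^{-1}[K]$ which have $s$ as an initial segment form a compact subset of $[\omega]^\omega$. These $\kappa$ compact sets cover $[\omega]^\omega$, which is homeomorphic to ${}^\omega\omega$. Hence $\kappa\geq\mathfrak d$.
\end{proof}

Next, the conclusion of Theorem~\ref{t.main} is incompatible with $\mathfrak b>\aleph_1$. The reason is that a certain $F_\sigma$ equivalence relation cannot be canonized on Laver trees, a phenomenon known from Kanovei, Sabok and Zapletal \cite{ksz}. Recall that in a \emph{Laver tree}, every node extending the stem has infinitely many immediate successors.

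\begin{prop}\label{p.laver}
If $\mathfrak b>\aleph_1$, then some $F_\sigma$ equivalence relation on $\mathcal P(\omega)$ has no transversal which is a union of $\aleph_1$ Borel sets. In particular it has no $\mathbf\Sigma^1_2$ transversal.
\end{prop}
\begin{proof}
We use two known facts. First, if a Borel set $A\subseteq{}^\omega\omega$ does not contain all branches of any Laver tree, then there is $f\in{}^\omega\omega$ such that every $x\in A$ satisfies $x(k+1)\leq f(x(k))$ for infinitely many $k$ \cite{grss}. Second, every Borel function from the branches of a Laver tree to a Polish space is constant or injective on the branches of some Laver subtree (Gray \cite{gray}; see also \cite{ksz}).

Let $x\sim y$ if the difference $|x\cap n|-|y\cap n|$ is bounded in absolute value as $n$ varies. Identify infinite sets with their increasing enumerations. Suppose the union of the Borel sets $B_\xi$, for $\xi<\omega_1$, is a transversal. By the Luzin--Souslin theorem, the saturation $A_\xi$ of $B_\xi$ is Borel, and so is the map $g_\xi\colon A_\xi\to B_\xi$ with $g_\xi(x)\sim x$.

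Some $A_\xi$ contains all branches of a Laver tree. Otherwise the first fact gives $\aleph_1$ functions, and a single $f$ eventually dominates them all. An increasing $x$ with $x(k+1)>f(x(k))$ for all $k$ would then belong to no $A_\xi$.

By the second fact, applied to $g_\xi$, there is a Laver tree of increasing sequences whose branches are either all equivalent or pairwise inequivalent. Neither is possible. Two branches whose values alternate above the stem are equivalent. On the other hand, we can build two branches such that the number of values of the first between consecutive values of the second is unbounded, and these are inequivalent.
\end{proof}

\section{Open Questions}\label{s.open}

Proposition~\ref{p.laver} says nothing about the two pregeometries of Theorem~\ref{t.hamel}. Our method does not decide them either, since Lemma~\ref{l.stall} inserts long prescribed words, for which a Laver tree has no room.
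\begin{enumerate}
\item Is a $\Sigma^1_2$ Hamel basis consistent with $\mathfrak b>\aleph_1$? Is there one in the Laver model over $\eL$?
\item We used $\sigma$-compactness of the underlying space throughout. In the Miller model over $\eL$, does every separable Banach space have a $\mathbf\Sigma^1_2$ Hamel basis?
\item Is a $\Sigma^1_2$ Hamel basis consistent with $\mathfrak d>\aleph_2$?
\end{enumerate}

\end{document}
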